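# All simplest equations and all meromorphic travelling waves of the equation for a convective fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The travelling wave equation for surface waves in a convective fluid is studied for all values of its coefficients. We determine every algebraic differential equation of lower order, with arbitrary variable coefficients, that can serve as its simplest equation. We then find all solutions that are meromorphic in the plane, with no assumption on growth or periodicity. They form five families and three isolated solutions. Every solution that can be built from first order algebraic equations and linear equations of any order is in the same list.

*Keywords:* exact solution, simplest equation method, meromorphic solution, travelling wave, convective fluid.

PACS: 02.30.Hq

## 1 Introduction

Exact solutions of nonintegrable equations are usually found by substituting a trial expression. Such a calculation does not show whether other solutions have been missed.

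In the simplest equation method of Kudryashov [1], the solution is expressed through a solution of an equation of lower order. The Riccati, Jacobi and Weierstrass equations are used in [1], and the method is applied to two models. For the first, the Kuramoto–Sivashinsky equation, Eremenko [2] later found all meromorphic travelling waves. The second model is

$$\eta_t+\varepsilon\eta\eta_x+(\eta\eta_x)_x+\alpha\eta_{xx}+\beta\eta_{xxx}+\gamma\eta_{xxxx}=0,\qquad\gamma\ne0, \tag{1.1}$$

which describes long waves in a convective fluid [3]. Its travelling waves $\eta=y(z)$, $z=x-C_0t$, satisfy

$$\gamma y'''+\beta y''+\alpha y'+yy'+\tfrac12\varepsilon y^2-C_0y+C_1=0 . \tag{1.2}$$

Particular solutions of (1.1) have been obtained with hyperbolic and elliptic functions [1,4,5], by factorization [6] and by a bilinear method [7]. Nonautonomous first integrals, and solutions derived from them, are given in [8].

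The known completeness theorems do not apply to (1.2). Eremenko's theorem [2,9] requires one term of top degree and finitely many Laurent series. Conte, Ng and Wu [10] allow two terms of top degree, but their classification excludes nonnegative integer Fuchs indices. Equation (1.2) has two such terms and the Fuchs indices 4 and 6. Some of its meromorphic solutions are neither elliptic nor degenerate elliptic.

Here we prove three results for arbitrary complex coefficients.

1. All simplest equations of orders two and one, over any differential field, are determined (Theorems 4.2 and 5.1).
2. The nonconstant meromorphic solutions are exactly those in the list I–VI of Section 3 (Theorem 6.1).
3. The nonconstant solutions of closed form are those in the same list, with the Painlevé transcendents removed (Theorem 6.2).

The contribution is the completeness of these lists and, to our knowledge, the three solutions VI. No priority is claimed for the individual formulas I–V or for the first integrals. In particular, we know [8] only from its abstract, and some of them may appear there.

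The proofs rest on two ideas. The first is a weight argument of the kind used for the irreducibility of the first Painlevé equation [11]. The second is an auxiliary function of small growth that vanishes at all poles. This device is familiar in value distribution theory (see [12]), and we obtain the function by a count of coefficients, as in transcendence proofs.

Section 2 describes the method, and Section 3 lists the solutions. Sections 4 and 5 treat simplest equations of the second and first order. Section 6 proves that the list is complete.

## 2 Method applied

*The first step.* Reduction to a normal form. Put

$$k=\frac{\beta-\varepsilon\gamma}{5\gamma},\qquad y_0=\gamma(6k^2+5k\varepsilon)-\alpha,$$

$$c=\frac{C_0+\varepsilon\alpha}{\gamma}-5k\varepsilon^2,\qquad d=\frac{\frac12\varepsilon y_0^2-C_0y_0+C_1}{12\gamma^2}. \tag{2.1}$$

With $D=d/dz$, the substitution $y=y_0-12\gamma u$ turns (1.2) into

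$$(D+\varepsilon)\,(u''+5ku'+6k^2u-6u^2)=cu+d . \tag{2.2}$$

The medium fixes $k$ and $\varepsilon$, while $c$ and $d$ vary freely with $C_0$ and $C_1$. The scaling $u(z)\mapsto\theta^2u(\theta z)$ multiplies $k,\varepsilon,c,d$ by $\theta,\theta,\theta^3,\theta^5$.

Let $f=u''+5ku'+6k^2u-6u^2$ and $w=u'+2ku$. Then (2.2) is the system

$$u'=w-2ku,\qquad w'=6u^2+f-3kw,\qquad f'=cu+d-\varepsilon f. \tag{2.3}$$

*The second step.* Three identities. Define

$$H=w^2-4u^3-2fu+\tfrac13cw-kcu,\qquad \ell=(\varepsilon-4k)f-d-2k^2c,$$

$$J=cH-(\varepsilon-4k)f^2+2(d+2k^2c)f .$$

Differentiation by means of (2.3) gives

$$H'+6kH=\tfrac13cf+2\ell u, \tag{2.4}$$

$$J'+6kJ=\Pi(f)=\Pi_2f^2+\Pi_1f+\Pi_0, \tag{2.5}$$

where

$$\Pi_2=2(\varepsilon-3k)(\varepsilon-4k),\qquad \Pi_1=\tfrac13c^2+4k^2c(6k-\varepsilon)+4d(5k-\varepsilon),\qquad \Pi_0=2d(d+2k^2c).$$

Next put $v=2u'+\varepsilon u$. Equation (2.2) reads

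$$6uv=(D+\varepsilon)(D+2k)(D+3k)u-cu-d. \tag{2.6}$$

Dividing the operator on the right by $2D+\varepsilon$, we get the third identity

$$u\,(6v-\lambda)=\tfrac12v''+\tfrac14(10k+\varepsilon)v'+\tfrac18(12k-\varepsilon)(2k+\varepsilon)v-d, \tag{2.7}$$

where $\lambda=\frac18\varepsilon(4k-\varepsilon)(6k-\varepsilon)-c$.

*The third step.* Analysis of the singularities. We call the parameters *exceptional* if

$$c=0,\qquad (\varepsilon-4k)(\varepsilon-5k)=0,\qquad kd=0. \tag{2.8}$$

**Theorem 2.1.** *Let $u$ be a formal Puiseux series in $\zeta=z-z_0$ that satisfies (2.2), with coefficients in a field of constants containing $\mathbb C$. Then only integer powers occur in $u$. If $u$ has a pole, then*

$$u=\sum_{j\ge0}a_j\zeta^{j-2}=\frac1{\zeta^2}-\frac k\zeta+\frac{5k^2}{12}+\frac{c-k^3}{12}\,\zeta+\dots,\qquad f=-\frac c\zeta+f_0+\dots, \tag{2.9}$$

*and one of the following holds:*

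$$c\ne0,\qquad k=\varepsilon\ne0,\qquad 24k^2f_0=52k^3c-\tfrac13c^2-16kd; \tag{2.10}$$

$$c=0,\qquad(\varepsilon-4k)(\varepsilon-5k)f_0=(\varepsilon-9k)d. \tag{2.11}$$

*For nonexceptional parameters, $f_0,a_0,\dots,a_5$ are complex numbers fixed by the parameters. Each $a_j$ is then a fixed polynomial in $a_6$ of degree at most $j/6$.*

*Proof.* If the leading exponent is negative, only $u'''$ and $12uu'$ can balance, so the leading term is $\zeta^{-2}$.

Suppose that $a\zeta^\rho$ is the first term of $u$ with a noninteger exponent. The lowest such term in the equation is $a\zeta^{\rho-3}$ multiplied by $\rho(\rho-1)(\rho-2)$ if $u$ has no pole, and by $(\rho+3)(\rho-2)(\rho-4)$ if it has one. Neither factor vanishes, so all exponents are integers.

Let $u$ have a pole. The last equation in (2.3) shows that $f=-c/\zeta+O(1)$ and $c(\varepsilon+a_1)=0$. By the definition of $f$, its coefficients of $\zeta^{-3},\zeta^{-2},\zeta^{-1}$ are successively

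$$-10(a_1+k),\qquad 5k^2-12a_2,\qquad -k^3-12a_3 .$$

This gives (2.9) and $c(\varepsilon-k)=0$. Also, $f_0+10a_4$ is a polynomial in $k$ and $c$.

A derivative has no residue. If $c\neq0$, then (2.5) shows that $e^{6k\zeta}\Pi(f)$ has no residue, that is,

$$\Pi_2(6kc^2-2cf_0)-c\,\Pi_1=0.$$

With $k=\varepsilon$ this is the last equation in (2.10), and that equation excludes $k=0$. If $c=0$, then (2.4) shows that $e^{6k\zeta}\ell u$ has no residue. Thus $\ell'+5k\ell=0$ at $\zeta=0$, which is (2.11).

If $\varepsilon=4k$ or $\varepsilon=5k$, then (2.11) forces $kd=0$. So for nonexceptional parameters $f_0$ is fixed, and with it $a_4$.

Finally, the equation expresses $(j+1)(j-4)(j-6)a_j$ as a linear combination of $1$, earlier coefficients $a_i$, and their products $a_ia_{i'}$ with $i+i'\le j$. This fixes $a_5$ and gives the degree bound by induction. ∎

In case (2.10) we shall use the function

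$$F=(f-f_0)^2-cf'. \tag{2.12}$$

If $f=-c/\zeta+f_0+f_1\zeta+\dots$, then $F=-3cf_1+O(\zeta)$, and $f_1=ca_2+d-kf_0$. So $F$ is regular at every pole of $u$ and takes the same complex value at all of them.

*The fourth step.* The order of a solution. Let $u$ be a local analytic solution. Let $K\supset\mathbb C$ be any differential field that lies, together with $\mathbb C(u,w,f)$, in a common differential field.

The *order of $u$ over $K$* is the transcendence degree of $K(u,w,f)$ over $K$. It is the least order of an algebraic differential equation for $u$ with coefficients in $K$. If $u$ is expressed algebraically through a solution of a simplest equation of order $n$ over $K$, its order is at most $n$.

The order does not change when $K$ is replaced by its algebraic closure, so we take $K$ algebraically closed.

## 3 Exact solitary and periodic waves of the equation in a convective fluid

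Solutions are listed up to translations of $z$. The Weierstrass function $\wp$ may be degenerate. For $k\ne0$ we write $\xi=e^{-kz}$.

**I.** For $c=k=0$:
$$u=\wp(z;g_2,g_3),\qquad\varepsilon g_2=-2d .$$

**II.** For $c=d=0$ and $k\ne0$:
$$u=k^2\xi^2\wp(\xi-\xi_0;g_2,g_3),\qquad(\varepsilon-4k)g_2=0 .$$

**III.** For $c=0$ and $\varepsilon=5k$, the first Painlevé transcendents, in one of two forms:

- if $k\ne0$ and $d=0$, then $u=k^2\xi^2U(\xi)$ with $U_{\xi\xi}=6U^2+\kappa\xi$, $\kappa\ne0$;
- if $k=0$ and $d\ne0$, then $u''=6u^2+dz$.

**IV.** For $k=\varepsilon\ne0$, $c\ne0$ and $d=k^2c+c^2/(24k)$:
$$u=Y^2-kY+\frac{5k^2-8b}{12},\qquad Y'+Y^2=b=\frac{k^3-c}{4k}.$$

**V.** For $48d=\lambda(12k-\varepsilon)(2k+\varepsilon)$, the solutions of $6v=\lambda$:
$$u=Ae^{-\varepsilon z/2}+\frac{\lambda}{6\varepsilon}\quad(\varepsilon\ne0),\qquad u=-\frac{cz}{12}+A\quad(\varepsilon=0).$$

**VI.** For $\varepsilon\ne0$, with $\theta=-\varepsilon/2$ and $s=e^{\theta z}$, three isolated solutions:

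| $\beta/(\gamma\varepsilon)$ | $k/\theta$ | $c/\theta^3$ | $d/\theta^5$ | $u/\theta^2$ | $f/\theta^4$ |
|---|---|---|---|---|---|
| $-9$ | $4$ | $0$ | $-\frac{1485}4$ | $\frac{55}4+\frac{s^2(6-5s)}{(1-s)^2}$ | $\frac{1485}8-150s^2$ |
| $\frac{17}2$ | $-3$ | $0$ | $-\frac{104}3$ | $\frac13+\frac{s^2(2s-1)}{(1-s)^2}$ | $\frac{52}3-24s^2$ |
| $6$ | $-2$ | $6$ | $\frac{57}4$ | $-\frac14+\frac{s^3}{(1-s)^2}$ | $-\frac{51}8+\frac{6s^3}{1-s}$ |

**Theorem 3.1.** *The functions I–VI are meromorphic solutions of (2.2). Moreover, for a nonconstant solution $u$:*

*(a) if $c=0$ and $f'=-4kf$, then $u$ belongs to I, II or V;*

*(b) if the parameters are exceptional, then $u$ belongs to I, II, III or V.*

*Proof.* For $c=0$ the equation is $f'+\varepsilon f=d$. If $k=0$, then $f=u''-6u^2$. If $k\ne0$, the classical substitution $u=k^2\xi^2U(\xi)$ gives

$$f=k^4\xi^4\,(U_{\xi\xi}-6U^2). \tag{3.1}$$

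This verifies I–III. All solutions of the first Painlevé equation are meromorphic in the plane [13].

For IV one finds $f=-cY+(35k^4-136k^2b-16b^2)/24$. Then $f'+kf-cu$ equals the constant $k^2c+c^2/(24k)$. Family V follows from (2.7). For VI, substitution gives the last column of the table, which satisfies $f'+\varepsilon f=cu+d$.

(a) If $k=0$, then $f$ is constant and we have I. If $k\ne0$, then $f=C\xi^4$ and $(\varepsilon-4k)C\xi^4=d$. Hence $d=0$ and $(\varepsilon-4k)C=0$. By (3.1), a nonconstant $U$ gives II. A constant $U\neq0$ requires $\varepsilon=4k$ and gives V.

(b) Either (a) applies, or $f=C\xi^5$ with $C\neq0$, or $k=\varepsilon=0$ and $f'=d\neq0$. The last two cases give III. ∎

All parameter sets found for (1.2) in [1] have $c=0$ and $kd=0$, so IV and VI lie outside them. For real parameters, the translation $s\mapsto-s$ makes the solutions VI real and smooth on the line. They tend to a constant at one end and grow exponentially at the other. Such growth is impossible for polynomials in $Y$ and $Y'/Y$, the Riccati expressions used in [1].

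## 4 Simplest equations of the second order

Regard $u,w,f$ as indeterminates. Extend the derivation of $K$ to $K[u,w,f]$ by (2.3).

**Theorem 4.1.** *If $P\in K[u,w,f]$ is nonzero and divides $P'$, then $P=Q(f,H)$ for a polynomial $Q$ over $K$, and*

$$cQ_f+2\ell Q_H=0. \tag{4.1}$$

*If $c=0$ and $f$ is instead an element of $K$ with $f'=d-\varepsilon f$, the same holds in $K[u,w]$, with $P=Q(H)$ and $\ell Q_H=0$.*

*Proof.* Give $u,w,f$ the weights $2,3,4$. The derivation raises weight by at most one, and the part that raises it is

$$X=w\,\partial_u+(6u^2+f)\,\partial_w .$$

Write $P'=\Lambda P$. Then $\Lambda$ has weight at most one, so $\Lambda\in K$.

The part of $H$ of top weight is $E=w^2-4u^3-2fu$, and $Xf=XE=0$. The monomials $u^iw^j$ with $i\ge0$ and $j\in\{0,1\}$ form a basis of $K[u,w,f]$ over $K[f,E]$, and also over $K[f,H]$. Write

$$P=Q(f,H)+P_1,$$

where $P_1$ involves only basis monomials other than $1$. By (2.3) and (2.4),

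$$Q'-\Lambda Q=Q_0(f,H)+u\,(cQ_f+2\ell Q_H) \tag{4.2}$$

for some polynomial $Q_0$. Hence $P_1'-\Lambda P_1$ lies in $K[f,H]+uK[f,H]$.

Suppose that $P_1\ne0$. Let $N$ be its weight and $\bar P_1$ its part of weight $N$. Taking terms of weight $N+1$, we get

$$X\bar P_1\in K[f,E]+uK[f,E]. \tag{4.3}$$

On the other hand,

$$X(u^i)=iu^{i-1}w,\qquad X(u^iw)=(4i+6)u^{i+2}+(2i+1)fu^i+iEu^{i-1}.$$

The basis monomials have distinct values of $2i+3j$. These formulas show that $X$ raises the largest value occurring in $\bar P_1$ by exactly one. That value is at least $2$, so $X\bar P_1$ contains a basis monomial other than $1$ and $u$. This contradicts (4.3).

Thus $P_1=0$, and (4.2) gives (4.1). For $f\in K$ the proof is the same, with $f$ of weight zero, $X=w\partial_u+6u^2\partial_w$ and $E=w^2-4u^3$. ∎

**Theorem 4.2.** *If a solution has order two over $K$, then one of the following holds:*

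*(a) $c=0$ and $f\in K$;*

*(b) $c=d=0$, $\varepsilon=4k$, and $f,H$ are algebraically dependent over $K$;*

*(c) $c\ne0$, $\Pi_1=\Pi_2=0$ and $J\in K$.*

*Proof.* The relations between $u,w,f$ over $K$ form a prime ideal of height one that is stable under differentiation. It is generated by an irreducible polynomial $P$ dividing $P'$, so $P=Q(f,H)$ satisfies (4.1).

Let $c=0$. Either the polynomial $\ell$ is zero, which gives (b), or $Q_H=0$, which gives (a).

Let $c\ne0$. In the variables $(f,J)$, equation (4.1) says that $Q$ depends on $J$ alone. Hence $J\in K$, and $\Pi(f)\in K$ by (2.5). But $f\notin K$, since otherwise $u=(f'+\varepsilon f-d)/c$ would lie in $K$. So the polynomial $\Pi$ is constant. ∎

Conversely, for $c=0$ the equation $f'+\varepsilon f=d$ can be integrated at once. In case (c) there is the first integral

$$e^{6kz}\Big(J-\frac{\Pi_0}{6k}\Big)=\text{const}.$$

Case (c) consists of two families, both with $ck\ne0$:

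$$\frac{\beta}{\gamma\varepsilon}=\frac83,\quad c^2+36k^3c+24kd=0;\qquad\qquad \frac{\beta}{\gamma\varepsilon}=\frac94,\quad c^2+24k^3c+12kd=0 .$$

For all other parameters with $c\neq0$, no solution has order two over any differential field.

## 5 Simplest equations of the first order

**Theorem 5.1.** *A solution of order one over some differential field $K$ belongs to I, II, IV, V or VI.*

*Proof.* The field $L=K(u,w,f)$ is a function field of one variable over $K$, and $u\notin K$. At a place of $L$ with local parameter $\tau$ we have $L\subset K((\tau))$. The derivation acts by

$$(a\tau^n)'=a'\tau^n+na\tau^{n-1}\tau'.$$

Call the place *stationary* if $\operatorname{ord}\tau'\ge1$, and *moving* otherwise. At a stationary place, differentiation does not lower orders.

At a moving place let $\operatorname{ord}\tau'=1-\mu$, with $\mu\ge1$. Solving term by term, we find a series $\zeta$ of order $\mu$ with $\zeta'=1$. The map

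$$a\mapsto\sum_{j\ge0}\frac{(-\zeta)^ja^{(j)}}{j!}$$

embeds $K$ in $K[[\tau]]$ as a field of constants $\tilde K$. It fixes $\mathbb C$ and is the identity modulo $\tau$. Hence $K((\tau))=\tilde K((\zeta^{1/\mu}))$, with the derivation $d/d\zeta$.

Theorem 2.1 therefore applies at moving places. It has two consequences:

- at any place where $u$ is regular, so are $w$ and $f$;
- if $K=\mathbb C$, then $L\subset\mathbb C((\zeta))$ at each moving place, so $\mu=1$.

**Case 1: all poles of $u$ are at moving places.**

If $c=0$, then $f$ has no poles, so $f\in K$. The second part of Theorem 4.1, applied to the irreducible relation between $u$ and $w$, gives $\ell=0$. Then $f'=d-\varepsilon f=-4kf$, and Theorem 3.1(a) applies.

If $c\ne0$, then (2.10) holds. The function $F$ of (2.12) has no poles, so it lies in $K$. Its value at a pole of $u$ is a complex number, so $F=c^2b$ with $b\in\mathbb C$. For $Y=(f_0-f)/c$ we obtain

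$$Y'+Y^2=b,\qquad u=-Y'-kY+B,\qquad B\in\mathbb C .$$

At a pole, $Y=\zeta^{-1}+b\zeta/3+O(\zeta^3)$. Comparison with (2.9) gives $b=(k^3-c)/(4k)$ and $B=(5k^2+4b)/12$. The equation then fixes $d$, and we have IV.

**Case 2: $u$ has a pole at a stationary place.**

We first reduce to $K=\mathbb C$. At this place the pole of the right side of (2.6) has order at most that of $u$. So $v$ lies in $\mathcal O=K[[\tau]]$. Put

$$M_n=\mathbb C[1/u]+u^{-n}\mathcal O,$$

so that $v\in M_0$. Suppose that $v\in M_n$. Since $(1/u)'=\varepsilon/(2u)-v/(2u^2)$, the ring $M_n$ is stable under differentiation. Dividing (2.7) by $u$ then gives $v\in M_{n+1}$. By induction,

$$v\in\mathbb C[[1/u]],\qquad v=\lambda/6+O(1/u). \tag{5.1}$$

Take a polynomial relation between $u$ and $v$ over $K$, and expand its coefficients in a basis of $K$ over $\mathbb C$. By (5.1), each component is again a relation. So $u$ has order one over $\mathbb C$, and we may take $K=\mathbb C$.

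By (5.1), the field $L$ now has a place $\mathfrak p$ at which $\tau=1/u$ is a local parameter, and

$$\tau'=\tfrac12\varepsilon\tau-\tfrac1{12}\lambda\tau^2+\dots$$

The derivation is a nonzero vector field on the compact Riemann surface of $L$. It has no poles, because $\mu=1$ at moving places, and it vanishes at $\mathfrak p$. So the surface is a sphere, and the vector field has two zeros counted with multiplicity.

Let $\varepsilon=0$. The zero at $\mathfrak p$ is double, so $L=\mathbb C(z)$ and $u=Az+O(1)$ at infinity, with $A\ne0$. By (5.1), $A=-c/12$, so $c\neq0$. Then (2.10) excludes finite poles, and we have V.

Let $\varepsilon\ne0$. Now $L=\mathbb C(s)$ with $s=e^{\theta z}$ and $\theta=-\varepsilon/2$. At $s=\infty$,

$$u=As+B+O(1/s),\qquad A\ne0,\qquad B=\frac{\lambda}{6\varepsilon}. \tag{5.2}$$

There is no pole at the stationary place $s=0$. Indeed, a pole of order $n$ would give $v\sim(n+1)\varepsilon u$, whereas $v$ must be regular there. If $u$ has no finite poles at all, we have V.

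For exceptional parameters we apply Theorem 3.1(b). Family III cannot occur: its members have the period $2\pi i/k$, and this shift changes the sign of $s$, contrary to (5.2).

It remains to treat nonexceptional parameters when $u$ has a pole with $s\ne0,\infty$. We show that this pole is unique. At infinity,

$$f=-6A^2s^2+A_1s+O(1),\qquad \varepsilon A_1=2cA .$$

Suppose that $s_1\ne s_2$ are poles. For a function $h$ of $s$ put

$$\Delta h=h(s_1e^{\theta\zeta})-h(s_2e^{\theta\zeta}).$$

Theorem 2.1 gives $\Delta u=O(\zeta^4)$ and $\Delta f=O(\zeta)$. The last equation in (2.3) improves the second estimate to $\Delta f=O(\zeta^5)$.

If $c=0$, then $f=d/\varepsilon-6A^2s^2$. So the poles are exactly $s_1$ and $s_2=-s_1$. Their principal parts cancel in $u(s)-u(-s)$, which therefore equals $2As$. This contradicts $\Delta u=O(\zeta^4)$.

If $c\ne0$, then $F$ is a polynomial $\sum_{j=0}^4F_js^j$ with $F_4=36A^4\ne0$ and $F_3=-12A^2A_1\ne0$. By (2.12),

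$$\Delta F=\sum_{j=1}^4F_j\,(s_1^j-s_2^j)\,e^{j\theta\zeta}=O(\zeta^4).$$

A nontrivial combination of four distinct exponentials cannot vanish to order four. Hence $s_1^3=s_2^3$ and $s_1^4=s_2^4$, so $s_1=s_2$. This is again a contradiction.

Thus there is one pole. Scale so that $\theta=1$ and $\varepsilon=-2$, and translate the pole to $s=1$. By (2.9) and (5.2),

$$u=As+B+\frac{s}{(s-1)^2}-\frac{k}{s-1},\qquad 12B=(1+2k)(1+3k)+c .$$

Put $s=e^\zeta$ and compare the coefficients of $\zeta^0$ and $\zeta^1$ with (2.9):

$$12(A+B)=5k^2-6k+1,\qquad 12A=k-k^3+c .$$

Eliminating $A$ and $B$, we find

$$2c=k(k-4)(k+3).$$

By Theorem 2.1, either $c=0$ or $k=-2$. The value $k=0$ gives $A=0$, which is excluded. The remaining possibilities are

$$(k,c,A,B)=\big(4,\,0,\,-5,\,\tfrac{39}4\big),\qquad\big({-3},\,0,\,2,\,\tfrac{10}3\big),\qquad\big({-2},\,6,\,1,\,\tfrac74\big).$$

In each case the equation fixes $d$. These are the three solutions VI. ∎

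## 6 Completeness of the list of exact solutions

**Theorem 6.1.** *Every nonconstant solution of (2.2) that is meromorphic in $\mathbb C$ belongs to one of I–VI.*

*Proof.* By Theorem 3.1(b) we may assume that the parameters are nonexceptional. A rational solution has order one over $\mathbb C$, and $6v\equiv\lambda$ gives V. So let $u$ be transcendental, with $6v\not\equiv\lambda$.

We use the standard notation of Nevanlinna theory [14]. The symbol $S(r)$ denotes a quantity that is $o(T(r,u))$ outside a set of finite measure.

Where $|u|\le1$ we have $|v|\le|2u'/u+\varepsilon|$. Where $|u|>1$, equation (2.6) bounds $|v|$ by a constant multiple of $1+\sum_{j=1}^3|u^{(j)}/u|$. As in Clunie's lemma, the lemma on the logarithmic derivative now gives

$$m(r,v^{(j)})=S(r),\qquad j=0,1,2. \tag{6.1}$$

Hence $T(r,v)\le3\bar N(r,u)+S(r)$. Identity (2.7) expresses $u$ rationally through $v,v',v''$, so for some constant $C$

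$$T(r,u)\le C\,\bar N(r,u)+S(r). \tag{6.2}$$

In particular, $u$ has poles.

We next construct a polynomial $\Phi$ of degree at most $n$ such that $\Phi(v,v',v'')$ vanishes at all these poles. Substitute the series (2.9), with $a_6$ left indeterminate. A monomial of degree at most $n$ in $v,v',v''$ has a pole of order at most $5n$. By Theorem 2.1, its coefficients of $\zeta^{-5n},\dots,\zeta^0$ are polynomials in $a_6$ of degree at most $n$.

Requiring all these coefficients of $\Phi(v,v',v'')$ to vanish identically in $a_6$ imposes at most $(5n+1)(n+1)$ linear conditions. The polynomial $\Phi$ has $\binom{n+3}3$ coefficients, and this number is larger for $n=26$. So a nonzero $\Phi$ exists.

The function $\Psi=\Phi(v,v',v'')$ is entire and vanishes at every pole of $u$. By (6.1), $T(r,\Psi)=S(r)$. If $\Psi\not\equiv0$, then

$$\bar N(r,u)\le N(r,1/\Psi)\le T(r,\Psi)+O(1)=S(r),$$

contrary to (6.2). Hence $\Psi\equiv0$.

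The differential field generated by $v$ therefore has transcendence degree at most two over $\mathbb C$. It contains $u$ by (2.7). So $u$ has order one or two over $\mathbb C$.

Order one is covered by Theorem 5.1. For order two, consider the cases of Theorem 4.2.

- In case (b) the parameters are exceptional, which we have excluded.
- Case (c) requires $\varepsilon=3k$ or $\varepsilon=4k$, whereas a pole requires $k=\varepsilon\ne0$ by (2.10).
- In case (a), $f$ is constant and $d=\varepsilon f$. Condition (2.11) becomes $20k^2f=0$. So $f'=-4kf$, and Theorem 3.1(a) applies. ∎

We finally drop the assumption that the solution is single-valued. Say that a local solution has *closed form* if it lies in the last member of a chain

$$\mathbb C=K_0\subset K_1\subset\dots\subset K_n$$

of differential fields of germs of meromorphic functions. Each $K_j$ must be generated over $K_{j-1}$ by a solution of one equation with coefficients in $K_{j-1}$. That equation may be algebraic, an algebraic differential equation of first order, or a linear differential equation of any order.

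This class contains all finite algebraic combinations, quadratures and compositions of elementary, elliptic, Bessel and hypergeometric functions. It also contains the solutions of Riccati and Abel equations with such coefficients.

**Theorem 6.2.** *A nonconstant solution of (2.2) has closed form if and only if it belongs to I, II, IV, V or VI. If $c\ne0$ and $(\Pi_1,\Pi_2)\ne(0,0)$, the same holds when arbitrary algebraic differential equations of second order are also allowed in the chain.*

*Proof.* The listed solutions clearly have closed form. Conversely, let $j\ge1$ be the first index for which $u$ is algebraic over $K_j$.

If step $j$ has order one, then $u$ has order one over $K_{j-1}$, and Theorem 5.1 applies. If it has order two, then $u$ has order one or two over $K_{j-1}$. Theorem 4.2 excludes order two under the stated condition.

Suppose that step $j$ is linear. Then $K_j=K_{j-1}(V)$ for a vector $V$ with $V'=MV$, where $M$ is a matrix over $K_{j-1}$. Adjoin to $K_j$ a square matrix $Z$ of independent indeterminates, and put $Z'=MZ$. The solution $u$ is still transcendental over $K_{j-1}(Z)$.

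The entries of $Z^{-1}V$ are constants, and they generate $K_j(Z)$ over $K_{j-1}(Z)$. Adjoin them one at a time. Each intermediate field is a differential field, and each step raises the transcendence degree by at most one. So $u$ has order one over one of these fields, and Theorem 5.1 applies. ∎

## 7 Conclusion

The simplest equation method has been carried to completion for equation (1.2). A simplest equation of the second order exists only for $c=0$ and for two families with $\beta/(\gamma\varepsilon)=8/3$ or $9/4$. Simplest equations of the first order, with any coefficients, give exactly the solutions I, II, IV, V and VI. The only further meromorphic solutions are the Painlevé transcendents III.

In particular, let $\varepsilon\neq0$, and let $\beta/(\gamma\varepsilon)$ differ from $-9,\ 1,\ 2,\ 9/4,\ 6$ and $17/2$. Then every nonconstant travelling wave of (1.1) that is meromorphic or of closed form belongs to family II with $g_2=0$ or to the exponential family V.
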